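\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\def\w{{\bf w}}
\def\S{{\bf S}}
\def\I{{\bf I}}
\def\E{{\rm E}}
\def\qed{\hfill$\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}
\newtheorem{example}{Example}

\title{A robust contrast without mixing local maxima for the blind separation of all finite-variance sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Blind source separation by deflation maximizes a measure of the non-Gaussianity of one output. Entropy can have spurious (mixing) local optima. The criteria known to be free of them, such as kurtosis and range, cover only restricted classes of sources. We construct a single contrast whose local maxima are exactly the non-Gaussian sources, for any number of sources with \emph{arbitrary} laws of finite variance. It is continuous under convergence in distribution and continuously differentiable in the demixing vector. Its key property is strict convexity along $\tau\mapsto\sqrt\tau X+\sqrt{1-\tau}\,Y$ for all independent standardized $X,Y$ that are not both Gaussian. The absence of mixing maxima persists, in an approximate form, for a sample size linear in the dimension and a constant fraction of outliers. We also show why the usual criteria fail: a contrast with a nonzero Taylor term at the Gaussian law has mixing maxima unless its leading term is a power of one cumulant.
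\end{abstract}

\begin{IEEEkeywords}
Blind source separation. Independent component analysis. Contrast function. Spurious optima. Cumulants. Robustness.
\end{IEEEkeywords}

\section{Introduction}

In blind source separation (BSS), one observes ${\bf X}={\bf A}\S$, where ${\bf A}$ is an unknown invertible matrix and $\S=[S_1,\dots,S_K]^{\rm T}$ has independent components \cite{Comon}. We call a variable \emph{standardized} if it has mean 0 and variance 1, and we take the sources to be standardized. An output ${\bf bX}$ of unit variance then equals $\w\S$, where $\w={\bf bA}$ lies on the unit sphere.

The deflation approach chooses a function $\Phi$ of the law of the output, called a contrast, and maximizes $\Phi(\w\S)$ by local search. Let $\I_j$ be the $j$-th row of the identity matrix. A local maximum is \emph{non-mixing} if it is one of the $\pm\I_j$, and \emph{mixing} otherwise. Vrins, Pham and Verleysen \cite{VPV} proved that negentropy has a local maximum at each non-Gaussian source, but that it also has mixing maxima for strongly multimodal sources. This raises the question of whether some other contrast avoids mixing maxima for all sources. We answer it affirmatively.

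\subsection{Discriminant and robust contrasts}

Two properties are wanted.
\begin{itemize}
\item A contrast is \emph{discriminant} for given sources if its local maxima are exactly the $\pm\I_j$ with $S_j$ non-Gaussian. In a blind problem this should hold whatever the source laws are.
\item A contrast is \emph{robust} if it is continuous under convergence in distribution. A small fraction of outliers then has a small effect on it.
\end{itemize}

\subsection{Related works}

\begin{itemize}
\item \textit{Criteria with mixing optima}\\
For entropy, see \cite{PV,VPV}. Ball, Nayar and Tkocz \cite{BNT} conjectured that the entropy of $\sqrt\tau X+\sqrt{1-\tau}\,Y$ is concave in $\tau$ for i.i.d.\ log-concave $X,Y$, which would exclude strict mixing minima for such pairs. Luo \cite{Luo} recently disproved this with near-Gaussian examples. The usual nonlinearities of FastICA \cite{Hyv} have spurious solutions \cite{Wei}. The Wasserstein distance to the Gaussian is robust to the choice of source laws in the sense that its \emph{global} maxima are always sources \cite{JBB,LAH}, but mixing local maxima are reported in \cite{JBB}.

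\item \textit{Criteria without mixing optima}\\
The absolute kurtosis is discriminant when the fourth cumulants exist and are nonzero \cite{SW,DL}. The range is discriminant for bounded sources \cite{VLV}. Neither is robust. The entropy concavity above holds for Gaussian scale mixtures \cite{EG}. Convexity in the squared weights is the mechanism behind such results, and it is studied abstractly in \cite{BRV}. Kumar \emph{et al.} \cite{KSBB} use the log-characteristic function, which needs only finite variance, but their global guarantee assumes a sign condition on a third derivative for each source. They note that no contrast is known to work for all source distributions.

\item \textit{Other approaches}\\
Algebraic methods diagonalize derivatives of the joint log-characteristic function of the observations \cite{Yer,GVX}. They need few assumptions, but they do not optimize a function of the law of one output. Cumulants have no exact substitute under finite variance alone: a continuous additive functional on all finite-variance laws depends only on the mean and the variance \cite{Mat}.
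\end{itemize}

\subsection{Objectives and organization of the paper}

Section II states the main theorem, which gives a robust contrast that is discriminant for all sources of finite variance. To our knowledge, no contrast was known to be discriminant in this generality, even without robustness. Section III introduces an approximator of cumulants with error bounds valid for every such law. Section IV builds the contrast from it and proves the theorem. Section V shows that a large class of smooth contrasts must have mixing maxima. Section VI treats finite samples, sub-Gaussian sources and other separation schemes. The technical proofs are in the Appendix.

\section{Local maxima of a convex contrast}

Let $\phi_Z$ be the characteristic function of $Z$, and put
\[
\Delta(Z,Z')=\sup_{|u|\le1}|\phi_Z(u)-\phi_{Z'}(u)| .
\]
Convergence in distribution implies convergence for $\Delta$. We often use Cram\'er's theorem \cite{Luk}: if a sum of two independent variables is Gaussian, then so is each of them.

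\begin{theorem}\label{main}
There is a function $\Phi$ of the law of a standardized variable, with values in $[0,1]$, that has the following properties.
\begin{enumerate}
\item[(a)] $\Phi(-Z)=\Phi(Z)$, and $\Phi(Z)=0$ if and only if $Z$ is Gaussian.
\item[(b)] $|\Phi(Z)-\Phi(Z')|\le\Delta(Z,Z')^{1/3}$.
\item[(c)] If $X,Y$ are independent, standardized and not both Gaussian, then
\[
\tau\mapsto\Phi\big(\sqrt\tau\,X+\sqrt{1-\tau}\,Y\big)
\]
is strictly convex on $[0,1]$.
\item[(d)] For any independent standardized sources, $F(\w)=\Phi(\w\S)$ is continuously differentiable on the unit sphere. As $\w\to\pm\I_j$,
\[
F(\w)\le\Phi(S_j)-\big[\Phi(S_j)+o(1)\big]\sum_{i\ne j}w_i^2 .
\]
\end{enumerate}
\end{theorem}

Property (c) is the analogue for $\Phi$ of the conjecture of \cite{BNT}, with no assumption on the laws.

\begin{coroll}\label{disc}
Let the sources be independent and standardized, with at least one of them non-Gaussian. Then the local maxima of $F$, strict or not, are exactly the $\pm\I_j$ with $S_j$ non-Gaussian. All of them are strict.
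\end{coroll}

\noindent\textit{Proof.} These points are strict local maxima by (a) and (d). A point with $F(\w)=0$ is not a local maximum. Indeed, it is a limit of points with no zero coordinate, and there $F>0$ by Cram\'er's theorem.

Suppose now that $F(\w)>0$ and $0<w_j^2<1$ for some $j$. Put
\[
X={\rm sign}(w_j)S_j,\qquad Y=(1-w_j^2)^{-1/2}\sum_{i\ne j}w_iS_i .
\]
These variables are not both Gaussian. The outputs $\sqrt\tau X+\sqrt{1-\tau}\,Y$ correspond to an arc of the sphere that passes through $\w$ at $\tau=w_j^2$. By (c), $F$ has no local maximum inside this arc. \qed

\medskip
Once a source has been extracted, the outputs uncorrelated with it are the mixtures of the other sources. The corollary therefore applies at every deflation step until only Gaussian sources remain.

\begin{example}
Let $S_1$ take the values $0,\pm\sqrt3$ with probabilities $2/3,1/6,1/6$, and let $S_2$ be a standardized Student variable with three degrees of freedom. The kurtosis of $S_1$ is zero. Every other output has infinite fourth moment and infinite range. Corollary \ref{disc} applies to this pair, as it does to all the multimodal examples of \cite{VPV}.
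\end{example}

The second moment cannot be replaced by a moment of order $p<2$. For i.i.d.\ symmetric stable sources of index in $(p,2)$, all outputs have the same law up to scale, so every scale-invariant contrast is constant.

\section{Cumulant approximator}

\subsection{Informal derivation}

Write $Z_\tau=\sqrt\tau X+\sqrt{1-\tau}\,Y$. If it exists, the cumulant $\kappa_{2m}(Z_\tau)$ has the form $x\tau^m+y(1-\tau)^m$. Suppose it is positive. Then either $x,y\ge0$ and it is convex, or $x$ and $y$ have opposite signs and its slope is nonzero. In both cases a steep exponential of it is locally convex. This is a classical way to convexify a function. Sums of convex functions are convex, so different orders $m$ can then be combined.

The difficulty is that cumulants may not exist and are not robust. Truncating them destroys their homogeneity, and Section V shows that this alone can create mixing maxima. We therefore need a truncation whose error is controlled by another convex quantity.

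Let $X$ be centered, with variance $\sigma^2\le1$. Put $X^\circ=(X-X')/\sqrt2$, where $X'$ is an independent copy of $X$. The characteristic function $\chi_X(u)=|\phi_X(u/\sqrt2)|^2$ of $X^\circ$ is at least $1-\sigma^2u^2/2$. Hence $\ell_X=\log\chi_X$ is well defined on $[-1,1]$. For $m\ge2$ and $0<u\le1/m$, let
\[
a_m(u;X)=\sum_{j=-m}^m c_j\,\ell_X(ju),\qquad c_j=(-1)^j\binom{2m}{m+j}.
\]
This is a central difference of order $2m$, and it annihilates polynomials of lower degree. The approximator and its two companions are
\begin{align}
T_m(h;X)&=\int_0^h\Big(\frac hu-1\Big)^2a_m(u;X)\frac{du}u,\nonumber\\
\dot T_m(h;X)&=\int_0^h\frac hu\Big(\frac hu-1\Big)a_m(u;X)\frac{du}u,\label{T}\\
\ddot T_m(h;X)&=\frac12\int_0^h\frac hu\,a_m(u;X)\frac{du}u .\nonumber
\end{align}
Roughly, $T_m$ treats the values of $X^\circ$ below $1/h$ as a cumulant of order $2m$ does, and the larger values as a variance does. If $X^\circ$ has all moments, then $a_m(u)/u^{2m}\to\kappa_{2m}(X^\circ)$ as $u\to0$, so
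\begin{equation}\label{limit}
\lim_{h\to0}\frac{T_m(h;X)}{h^{2m}}=\frac{2\,\kappa_{2m}(X^\circ)}{2m(2m-1)(2m-2)} .
\end{equation}

\subsection{Upper and lower bounds}

From now on, $C$ denotes a positive constant that depends only on $m$ and may change from line to line.

\begin{lemma}\label{L1}
For each $m\ge2$ there is $h_m\in(0,1/m]$ such that, for every centered $X$ of variance $\sigma^2\le1$ and all $0<v\le u\le h_m$,
\begin{align}
|a_m(u;X)-\mu(u)|&\le\tfrac12\mu(u)+C(u\sigma)^{2m},\label{a1}\\
|a_m(v;X)-(v/u)^{2m}a_m(u;X)|&\le C\nu(u),\label{a2}
\end{align}
where $\mu(u)=\E[2\sin(uX^\circ/2)]^{2m}$ and $\nu(u)=\E\min(1,|uX^\circ|^{2m+2})$.
\end{lemma}

Thus $a_m$ is almost nonnegative and almost homogeneous. To transfer this to $T_m$, define the truncated moment
\[
M_m(h;X)=\E\min\big(|hX^\circ|^2,|hX^\circ|^{2m}\big).
\]

\begin{lemma}\label{L2}
For $m\ge2$ and $0<h\le h_m$, the integrals (\ref{T}) converge absolutely and satisfy the following bounds.
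\begin{enumerate}
\item[(i)] Each of $\ddot T_m$, $\ \dot T_m-T_m$ and $2\ddot T_m-(\dot T_m-T_m)$ is at least $-C(h\sigma)^{2m}$.
\item[(ii)] $T_m\ge M_m/C-C(h\sigma)^{2m}$. The ratios $T_m/h^2$ and $\dot T_m/h^2$ are bounded in modulus by $C\sigma^2$. For fixed $X$, they tend to 0 as $h\to0$.
\item[(iii)] $|\dot T_m-mT_m|+|\ddot T_m-(m-1)\dot T_m|\le CM_{m+1}$.
\item[(iv)] If $Z,Z'$ are standardized and $\Delta=\Delta(Z,Z')$, then $|T_m(h;Z)-T_m(h;Z')|\le C(\Delta+h\sqrt\Delta)$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in the Appendix.

The three quantities (\ref{T}) vanish on Gaussian variables. They are additive over independent variables of total variance at most 1. Each obeys the scaling rule $T_m(h;sX)=T_m(|s|h;X)$. Differentiating $T_m=\int_0^h(h-u)^2a_m(u)u^{-3}du$ gives
\begin{equation}\label{dh}
h\,\partial_hT_m=2\dot T_m,\qquad h^2\partial_h^2T_m-h\,\partial_hT_m=4\ddot T_m .
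\end{equation}
Now let $X,Y$ be independent and standardized, and let $0<\tau<1$. Write
\[
t_1=\tau,\quad t_2=1-\tau,\quad V_1=\sqrt{t_1}\,X,\quad V_2=\sqrt{t_2}\,Y,\quad Z_\tau=V_1+V_2 .
\]
Omitting the argument $h$, we get from (\ref{dh}) and additivity
\begin{align}
\partial_\tau T_m(Z_\tau)&=\frac{\dot T_m(V_1)}{t_1}-\frac{\dot T_m(V_2)}{t_2},\label{d1}\\
\partial_\tau^2T_m(Z_\tau)&=\sum_{i=1}^2\frac{\ddot T_m(V_i)}{t_i^2}
=\ddot T_m(Z_\tau)+\sum_{i=1}^2(t_i^{-2}-1)\,\ddot T_m(V_i).\label{d2}
\end{align}

\section{Construction of the contrast}

\subsection{Definition}

Fix $m\ge3$ and a small $\epsilon>0$, and set
\[
h=\epsilon^3,\qquad\lambda=\epsilon^{-3},\qquad\Lambda=\exp(\epsilon^{-6m}).
\]
Throughout this section, ``small'' means below a threshold that depends only on $m$. In particular, we require $2h\le\min(h_m,h_{m+1})$. For standardized $Z$, define
\[
B(Z)=\frac{T_m(h;Z)}{h^{2m}},\qquad U(v;Z)=\frac{T_{m+1}(v;Z)}{v^2},\qquad U(0;Z)=0 .
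\]
By Lemma \ref{L2}(ii), $U$ is continuous on $[0,h]$. For $\beta\in[\epsilon,2\epsilon]$ and $\eta\in[\epsilon^4,2\epsilon^4]$, let
\begin{align}
R_\eta(Z)&=\max_{0\le v\le h}\big[U(v;Z)-\eta v^{2m-2}\big]\ \ge0,\label{R}\\
G_{\beta,\eta}(Z)&=\max\big\{e^{\lambda B(Z)}-e^{\lambda\beta},\ \Lambda R_\eta(Z)\big\}.\label{G}
\end{align}
The first entry in (\ref{G}) detects a positive cumulant. The second detects heavy tails, and it takes over whenever the truncation error could spoil the first.

Let $G^{m,\epsilon}$ be the average of $G_{\beta,\eta}$ over the rectangle of parameters $(\beta,\eta)$. The contrast is
\begin{equation}\label{Phi}
\Phi=\sum_{m\ge3}\ \sum_{n\ge n_m}2^{-m-n}\,\frac{G^{m,1/n}}{L_{m,1/n}} .
\end{equation}
Here $n_m$ is such that every $\epsilon\le1/n_m$ is small, and $L_{m,\epsilon}$ is given by the next lemma. None of these constants depends on $K$ or on the sources.

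\begin{lemma}\label{L3}
There is $L=L_{m,\epsilon}>0$ such that $G=G^{m,\epsilon}$ has the following properties.
\begin{enumerate}
\item[(i)] $0\le G\le L$ and $|G(Z)-G(Z')|\le L\Delta(Z,Z')^{1/3}$.
\item[(ii)] The map $\w\mapsto G(\w\S)$ is continuously differentiable on the sphere, with gradient of norm at most $L$.
\item[(iii)] Let $t=\sum_{i\ne j}w_i^2$, and let $\Gamma$ be a standard Gaussian variable independent of $\S$. Then $|G(\w\S)-G(w_jS_j+\sqrt t\,\Gamma)|$ is at most $Lt$, and it is $o(t)$ as $t\to0$.
\end{enumerate}
\end{lemma}

\subsection{Curvature of the two detectors}

In the next two lemmas, $\epsilon$ is small and $0<\tau<1$.

\begin{lemma}\label{L4}
Suppose that $R_\eta(Z_\tau)>0$ and that the maximum in (\ref{R}) is attained at $v$. Then, with $v$ held fixed, $\partial_\tau^2U(v;Z_\tau)>0$.
\end{lemma}

The maximization over $v$ selects a scale at which the tail has enough curvature to outweigh the error in Lemma \ref{L2}(i). The idea is akin to the choice of P\'olya peaks in function theory.

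\begin{lemma}\label{L5}
Suppose that $B(Z_\tau)\ge\epsilon$ and $T_{m+1}(h;Z_\tau)\le3\epsilon^4h^{2m}$. Then $\partial_\tau^2e^{\lambda B(Z_\tau)}>0$.
\end{lemma}

The detector $B$ sees only positive cumulants. This is enough, by the following one-sided form of the theorem of Marcinkiewicz \cite{Luk}.

\begin{lemma}\label{L6}
A symmetric standardized variable with all moments finite and $\kappa_{2m}\le0$ for every $m\ge3$ is Gaussian.
\end{lemma}

Lemmas \ref{L3}--\ref{L6} are proved in the Appendix.

\subsection{Proof of Theorem \ref{main}}

The bounds $0\le\Phi\le1$ and property (b) follow from Lemma \ref{L3}(i).

\medskip\noindent\textit{Property (a).} The value $\Phi(Z)$ depends only on the law of $Z^\circ$, so $\Phi(-Z)=\Phi(Z)$. If $Z$ is Gaussian, then $B=U=0$, and hence $\Phi(Z)=0$.

Conversely, let $\Phi(Z)=0$. For each $m$ and each $\epsilon=1/n$ in (\ref{Phi}), some $G_{\beta,\eta}(Z)$ vanishes. Thus $R_\eta(Z)=0$ and $B(Z)\le2\epsilon$. The first fact gives $T_{m+1}(v;Z)\le\eta v^{2m}$ for $v\le h$. By Lemma \ref{L2}(ii),
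\[
{\rm P}(|Z^\circ|>1/v)\le M_{m+1}(v;Z)=O(v^{2m})\qquad(v\to0).
\]
Since $m$ is arbitrary, $Z^\circ$ has all moments. Letting $n\to\infty$ in $B(Z)\le2/n$ and using (\ref{limit}), we get $\kappa_{2m}(Z^\circ)\le0$ for all $m\ge3$. So $Z^\circ$ is Gaussian by Lemma \ref{L6}, and $Z$ is Gaussian by Cram\'er's theorem.

\medskip\noindent\textit{Property (c).} Fix $m,\epsilon,\beta,\eta$, and consider the continuous function $g(\tau)=G_{\beta,\eta}(Z_\tau)$. We claim that at each $\tau_0\in(0,1)$ there is a $C^2$ function $k\le g$ with
\[
k(\tau_0)=g(\tau_0),\qquad k''(\tau_0)\ge0,
\]
and with $k''(\tau_0)>0$ whenever $g(\tau_0)>0$. There are three cases.
\begin{enumerate}
\item If $g(\tau_0)=0$, take $k=0$.
\item If $g(\tau_0)=\Lambda R_\eta(Z_{\tau_0})>0$, let $v$ be a maximizer in (\ref{R}) at $\tau_0$. Take $k(\tau)=\Lambda[U(v;Z_\tau)-\eta v^{2m-2}]$ and apply Lemma \ref{L4}.
\item Otherwise $e^{\lambda B}-e^{\lambda\beta}>\Lambda R_\eta\ge0$ at $\tau_0$, so $B>\epsilon$. Lemma \ref{L2}(ii) gives $\lambda B\le C\lambda h^{2-2m}=C\epsilon^{3-6m}$. For small $\epsilon$ it follows that
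\[
R_\eta\le\exp(C\epsilon^{3-6m}-\epsilon^{-6m})\le\epsilon^4h^{2m-2}.
\]
Taking $v=h$ in (\ref{R}) yields $T_{m+1}(h;Z_{\tau_0})\le3\epsilon^4h^{2m}$. Take $k(\tau)=e^{\lambda B(Z_\tau)}-e^{\lambda\beta}$ and apply Lemma \ref{L5}.
\end{enumerate}

The claim implies that $g$ is convex. If it were not, then for some $\delta>0$ and some affine function $l$, the function $g+\delta\tau^2-l$ would have an interior maximum $\tau_0$. The function $k+\delta\tau^2-l$ would also be maximal there, although its second derivative is positive. Averaging and summing, we conclude that $\Phi(Z_\tau)$ is convex.

Suppose that $\Phi(Z_\tau)$ is affine on some interval, with midpoint $\tau_0$. Then for every $m,n$ and almost every $(\beta,\eta)$, the convex function $g$ is affine on that interval. This excludes $k''(\tau_0)>0$, so $g(\tau_0)=0$. Hence $\Phi(Z_{\tau_0})=0$. By (a) and Cram\'er's theorem, $X$ and $Y$ are both Gaussian. This proves strict convexity.

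\medskip\noindent\textit{Property (d).} By Lemma \ref{L3}(ii), the series (\ref{Phi}) and the series of its gradients converge uniformly, so $F$ is continuously differentiable. By Lemma \ref{L3}(iii), dominated convergence and convexity,
\[
F(\w)=\Phi(w_jS_j+\sqrt t\,\Gamma)+o(t)\le(1-t)\Phi(S_j)+o(t).
\]
This completes the proof. \qed

\section{Mixing local maxima of smooth contrasts}

The contrast (\ref{Phi}) is much less simple than the usual ones. This section shows that the natural simple candidates cannot work.

Let $\varphi$ be the standard Gaussian density. Let $\cal H$ be the closed span in $L^2(\varphi)$ of the Hermite polynomials $H_k$, $k\ge3$. If $g\in\cal H$ and $\|g\|_\infty<1$, then $(1+g)\varphi$ is a standardized density. To first order in $g$, its $k$-th cumulant is $\langle g,H_k\rangle$. Hermite perturbations of this kind are used for entropy in \cite{AZ,Luo}.

\begin{theorem}\label{nogo}
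Let $\Psi$ be a contrast such that $\Psi((1+g)\varphi)$ is continuous for the norm $\|g\|_\infty$ near $g=0$, and
\[
\Psi((1+g)\varphi)=\Psi(\varphi)+Q(g)+o(\|g\|_\infty^r),
\]
where $Q\ne0$ is a continuous homogeneous polynomial of degree $r\ge1$ on $\cal H$. Suppose that $Q$ is not of the form $c\langle g,H_k\rangle^r$. Then $\Psi(\w\S)$ has a mixing local maximum for some pair of non-Gaussian sources with smooth, strongly log-concave densities.
\end{theorem}

The proof is in the Appendix.

\begin{example}
For negentropy, $Q(g)=\frac12\|g\|_{L^2(\varphi)}^2$, so mixing optima do not require multimodality. This case also follows from \cite{Luo}. For the FastICA criterion $[\E f(Z)-\E f(\Gamma)]^2$ with $f\in L^2(\varphi)$, one has $Q(g)=\langle g,f\rangle^2$. The theorem applies whenever $f$ is not a polynomial. It also applies to $\int|\phi_Z-\phi_\Gamma|^2\omega$ for any positive integrable weight $\omega$.
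\end{example}

The exceptional form $c\langle g,H_k\rangle^r$ is unbounded on the unit ball of $\cal H$ for the norm of $L^1(\varphi)$, because $H_k$ minus any quadratic is unbounded. Therefore a contrast without mixing maxima cannot have a nonzero leading Taylor term for the total variation norm. At the Gaussian law it must be either nonsmooth in that norm or infinitely flat.

\section{Complementary observations}

\subsection{Finite samples and outliers}

Extend $\Phi$ to an arbitrary law $P$ by
\[
\Phi(P)=\inf_Z\big[\Phi(Z)+\Delta(P,Z)^{1/3}\big],
\]
where $Z$ ranges over standardized variables. Since $\Delta^{1/3}$ satisfies the triangle inequality, this is an extension and it still satisfies (b). Assume that the model is whitened, so that ${\bf A}$ is orthogonal. Given $N$ observations, let $\hat F(\w)$ be the value of $\Phi$ at the empirical law of the output.

\begin{coroll}\label{sample}
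Let $\cal L$ be a family of standardized laws with uniformly integrable squares. Let $c>0$ and $0<\rho\le1/2$. There is $\delta>0$, depending only on ${\cal L},c,\rho$, such that the following holds for every $K$ and all sources with laws in $\cal L$.

Draw $N\ge K/\delta$ independent observations, and replace at most $\delta N$ of them arbitrarily. With probability at least $1-e^{-K}$, for every unit vector $\w$ with $\hat F(\w)\ge c$ and $\max_iw_i^2\le1-\rho^2$, there is a unit vector $\w'$ with
\[
\|\w'-\w\|\le\rho,\qquad\hat F(\w')\ge\hat F(\w)+\delta .
\]
\end{coroll}

The proof is in the Appendix. Thus, above level $c$, the empirical contrast can be improved within distance $\rho$ unless one source already carries a fraction $1-\rho^2$ of the output variance. For fixed sources with at most one Gaussian, $F$ is bounded away from zero on $\{\max_iw_i^2\le1-\rho^2\}$. The condition $\hat F\ge c$ can then be dropped, with $\delta$ depending on the sources.

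\subsection{A closed form for sub-Gaussian sources}

If robustness is not required and the tails are light, there is a much simpler solution. Suppose that $\E e^{cZ^2}<\infty$ for some $c>0$. Then $\E e^{zZ}$ is an entire function of order at most 2. Let $z_1,z_2,\dots$ be its zeros, counted with multiplicity, and put
\[
\Theta(Z)=\sum_k|z_k|^{-4}.
\]
By Hadamard's factorization theorem, the series converges, and it is empty only if $Z$ is Gaussian. The zeros of a product are those of its factors, so
\[
\Theta(\w\S)=\sum_iw_i^4\,\Theta(S_i).
\]
This function has properties (a), (c) and (d), so $\Theta$ is discriminant for all sub-Gaussian sources. The same factorization gives $\kappa_4=-6\sum_kz_k^{-4}$, a relation familiar from the Lee--Yang theory \cite{New}. Thus $\Theta$ is, up to a constant, the kurtosis with its cancellations removed.

\subsection{Deconvolution and simultaneous separation}

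By induction, (c) gives $\Phi(\w\S)\le\sum_iw_i^2\Phi(S_i)$. If at most one source is Gaussian, equality holds only at the $\pm\I_j$.

The argument of Corollary \ref{disc} that excludes mixing maxima also works for infinitely many sources and $\w\in\ell^2$. Consider blind deconvolution of a non-Gaussian i.i.d.\ input of finite variance. Among overall responses of unit energy, the local maxima of $\Phi$ are then exactly the pure delays, up to sign. The corresponding result of \cite{SW} requires a finite nonzero kurtosis.

For simultaneous separation, let ${\bf W}$ be orthogonal with rows $\w_k$, and let at most one source be Gaussian. Then $\sum_k\Phi(\w_k\S)\le\sum_i\Phi(S_i)$, with equality exactly for signed permutation matrices. If $K=2$, both terms on the left are strictly convex in $W_{11}^2$ on each quadrant, so there is no mixing local maximum. We have not settled the corresponding question for $K\ge3$.

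\section{Conclusion}

Mixing local optima are not an unavoidable cost of maximizing non-Gaussianity. One robust contrast has exactly the non-Gaussian sources as its local maxima, for all source laws of finite variance. Entropy and its usual smooth substitutes fail for a common reason, which is visible in their leading term at the Gaussian law.

The main result is an existence theorem. The constants in (\ref{Phi}) are extreme, and we claim no rate of convergence for ascent methods. Theorem \ref{nogo} shows that some degeneracy at the Gaussian law is necessary. How well conditioned a robust discriminant contrast can be remains open.

\begin{thebibliography}{99}
\bibitem{Comon} P. Comon, ``Independent component analysis, a new concept?'' \emph{Signal Processing}, vol. 36, pp. 287--314, 1994.
\bibitem{VPV} F. Vrins, D.-T. Pham, and M. Verleysen, ``Mixing and non-mixing local minima of the entropy contrast for blind source separation,'' \emph{IEEE Trans. Inform. Theory}, vol. 53, 2007; arXiv:cs/0611106.
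\bibitem{PV} D.-T. Pham and F. Vrins, ``Local minima of information-theoretic criteria in blind source separation,'' \emph{IEEE Signal Processing Lett.}, vol. 12, pp. 788--791, 2005.
\bibitem{BNT} K. Ball, P. Nayar, and T. Tkocz, ``A reverse entropy power inequality for log-concave random vectors,'' \emph{Studia Math.}, vol. 235, 2016.
\bibitem{Luo} C. Luo, ``Near-Gaussian counterexamples to the Ball--Nayar--Tkocz entropy concavity conjecture,'' arXiv:2609.11418, 2026.
\bibitem{Hyv} A. Hyv\"arinen, ``Fast and robust fixed-point algorithms for independent component analysis,'' \emph{IEEE Trans. Neural Networks}, vol. 10, pp. 626--634, 1999.
\bibitem{Wei} T. Wei, ``A study of the fixed points and spurious solutions of the FastICA algorithm,'' arXiv:1408.6693, 2014.
\bibitem{JBB} A. Jha, M. Besserve, and S. Buchholz, ``Linear independent component analysis via optimal transport,'' arXiv:2607.14081, 2026.
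\bibitem{LAH} F. Laplante, C. Ambroise, and P. Humbert, ``Contrast-free ICA and causal inference via Wasserstein distances to the Gaussian,'' arXiv:2607.12832, 2026.
\bibitem{SW} O. Shalvi and E. Weinstein, ``New criteria for blind deconvolution of nonminimum phase systems (channels),'' \emph{IEEE Trans. Inform. Theory}, vol. 36, pp. 312--321, 1990.
\bibitem{DL} N. Delfosse and P. Loubaton, ``Adaptive blind separation of independent sources: a deflation approach,'' \emph{Signal Processing}, vol. 45, pp. 59--83, 1995.
\bibitem{VLV} F. Vrins, J. A. Lee, and M. Verleysen, ``A minimum-range approach to blind extraction of bounded sources,'' \emph{IEEE Trans. Neural Networks}, vol. 18, no. 3, 2007.
\bibitem{EG} A. Eskenazis and L. Gavalakis, ``On the entropy and information of Gaussian mixtures,'' \emph{Mathematika}, vol. 70, 2024.
\bibitem{BRV} M. Belkin, L. Rademacher, and J. Voss, ``Eigenvectors of orthogonally decomposable functions,'' \emph{SIAM J. Comput.}, vol. 47, 2018.
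\bibitem{KSBB} S. Kumar, P. Sarkar, P. Bickel, and D. Bean, ``Nonparametric evaluation of noisy ICA solutions,'' arXiv:2401.08468, 2024.
\bibitem{Yer} A. Yeredor, ``Blind source separation via the second characteristic function,'' \emph{Signal Processing}, vol. 80, 2000.
\bibitem{GVX} N. Goyal, S. Vempala, and Y. Xiao, ``Fourier PCA and robust tensor decomposition,'' in \emph{Proc. ACM STOC}, 2014.
\bibitem{Mat} L. Mattner, ``Cumulants are universal homomorphisms into Hausdorff groups,'' \emph{Probab. Theory Related Fields}, vol. 130, 2004.
\bibitem{Luk} E. Lukacs, \emph{Characteristic Functions}, 2nd ed. Griffin, 1970.
\bibitem{AZ} E. Abbe and L. Zheng, ``A coordinate system for Gaussian networks,'' \emph{IEEE Trans. Inform. Theory}, vol. 58, 2012.
\bibitem{New} C. M. Newman, ``Inequalities for Ising models and field theories which obey the Lee--Yang theorem,'' \emph{Commun. Math. Phys.}, vol. 41, 1975.
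\bibitem{Dan} J. M. Danskin, ``The theory of max-min, with applications,'' \emph{SIAM J. Appl. Math.}, vol. 14, 1966.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.
\end{thebibliography}

\appendices
\section{Proofs of Lemmas}

\noindent{\bf Proof of Lemma \ref{L1}.}
Put $\xi=|e^{iuX^\circ}-1|=|2\sin(uX^\circ/2)|$ and $\mu_k=\E\xi^k$. Then $\xi\le2$, $\mu_2\le u^2\sigma^2$ and $\mu_{2m}=\mu(u)$. Let $p$ be the real polynomial of degree at most $2m$ with $p(j)=\chi_X(ju)$ for $j=-m,\dots,m$. Newton's interpolation formula reads
\[
p(y)=\sum_{r=0}^{2m}\binom{y+m}r\E\big[e^{-imuX^\circ}(e^{iuX^\circ}-1)^r\big].
\]
Hence $(-1)^mp^{(2m)}=\mu_{2m}$. On $[-m,m]$, for $1\le k\le2m$,
\[
|p^{(k)}|\le C\sum_{r=k}^{2m}\mu_r\le C\mu_k .
\]
Since $p(0)=1$ and $\mu_1\le u$, we can choose $h_m$ so that $p>0$ and $|1/p-1|\le1/4$ on this interval.

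By the mean value theorem for finite differences, $a_m(u)=(-1)^m(\log p)^{(2m)}(y)$ for some $y\in[-m,m]$. Expanding this derivative gives
\[
|a_m(u)-\mu_{2m}|\le\tfrac14\mu_{2m}+C\sum\mu_{k_1}\cdots\mu_{k_s},
\]
where the sum runs over $s\ge2$ and positive integers with $k_1+\dots+k_s=2m$. H\"older's inequality gives
\[
\mu_k\le(\mu_2^m)^{k/(2m)-\theta_k}\,\mu_{2m}^{\theta_k},\qquad\theta_k=\frac{(k-2)_+}{2m-2}.
\]
Each product is therefore at most $(\mu_2^m)^{1-\theta}\mu_{2m}^\theta$, with $\theta=\sum_i\theta_{k_i}$. Because $s\ge2$, we have $\theta\le(2m-3)/(2m-2)<1$. By Young's inequality, the whole last term is at most $\frac14\mu_{2m}+C\mu_2^m$. This proves (\ref{a1}).

For (\ref{a2}), put $q(y)=\E[\cos(yuX^\circ);\,|uX^\circ|\le1]$. Then
\[
|\chi_X(yu)-q(y)|\le{\rm P}(|uX^\circ|>1)\le\min(u^2,\nu(u)).
\]
After decreasing $h_m$, both $\chi_X(yu)$ and $q(y)$ are at least $1/2$ for $|y|\le m$. Their logarithms then differ by at most $2\nu(u)$.

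For $1\le k\le2m+2$, H\"older's inequality gives $|q^{(k)}|\le\nu(u)^{k/(2m+2)}$. Hence $|(\log q)^{(2m+2)}|\le C\nu(u)$ on $[-m,m]$. Since $q$ is even, Taylor's formula gives a polynomial $P$ of degree at most $2m$ with
\[
|\ell_X(yu)-P(y)|\le C\nu(u),\qquad|y|\le m .
\]
We have $\sum_jc_jP(js)=\alpha s^{2m}$ for some $\alpha$ independent of $s$. So $|a_m(su)-\alpha s^{2m}|\le C\nu(u)$ for $0<s\le1$. Comparing $s=v/u$ with $s=1$ proves (\ref{a2}). \qed

\medskip\noindent{\bf Proof of Lemma \ref{L2}.}
Consider the two functions
\[
y^2\int_0^y[2\sin(s/2)]^{2m}\frac{ds}{s^3},\qquad\int_0^y(y-s)^2[2\sin(s/2)]^{2m}\frac{ds}{s^3}.
\]
They are continuous and positive for $y>0$. Both are of order $y^{2m}$ at 0 and of order $y^2$ at infinity. So both are comparable to $\min(y^2,y^{2m})$. Taking $y=|hX^\circ|$ and using (\ref{a1}), we obtain the lower bound in (ii), and also
\[
\int_0^h(h/u)^2|a_m(u)|\frac{du}u\le CM_m+C(h\sigma)^{2m}.
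\]
This gives absolute convergence. It also gives the rest of (ii), since $M_m/h^2\le\sigma^2$ and $M_m/h^2\to0$ by dominated convergence.

(i) The three quantities are the integrals of $a_m(u)\,du/u$ against $h/(2u)$, $h/u-1$ and $1$, respectively. These kernels are nonnegative, and $a_m(u)\ge-C(u\sigma)^{2m}$ by (\ref{a1}).

(iii) Let $u_j=2^{-j}h$ for $j\ge0$. Apply (\ref{a2}) between consecutive $u_j$, and then between $u$ and the smallest $u_j\ge u$. This gives
\[
\Big|\frac{a_m(u)}{u^{2m}}-\frac{a_m(h)}{h^{2m}}\Big|\le C\sum_{j:\,u_j\ge u}\frac{\nu(u_j)}{u_j^{2m}} .
\]
Consequently,
\[
\int_0^h\Big(\frac hu\Big)^2\Big|a_m(u)-\Big(\frac uh\Big)^{2m}a_m(h)\Big|\frac{du}u\le C\sum_{j\ge0}4^j\nu(u_j)\le CM_{m+1}.
\]
The last step uses $\sum_j4^j\min(1,(2^{-j}y)^{2m+2})\le C\min(y^2,y^{2m+2})$ for $y\ge0$. If $a_m(u)$ is replaced in (\ref{T}) by a multiple of $u^{2m}$, both differences in (iii) vanish. All the kernels in (\ref{T}) are at most $(h/u)^2$, so (iii) follows.

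(iv) Let $d=\ell_Z-\ell_{Z'}$. This function is even and satisfies $|d(u)|\le\min(4\Delta,u^2)$ on $[-1,1]$. Moreover $d(u)=o(u^2)$ at 0, because the variances agree. Put $D(u)=2\sum_{j=1}^mc_jd(ju)$, and expand the kernel $(h/u-1)^2$. The terms $-2h/u$ and $1$ contribute at most
\[
Ch\int_0^\infty\min(\Delta,u^2)\frac{du}{u^2}\le Ch\sqrt\Delta .
\]
For the term $(h/u)^2$, use $\sum_{j=1}^mc_jj^2=0$ to write
\[
\int_\delta^hD(u)\frac{du}{u^3}=2\sum_{j=1}^mc_jj^2\Big(\int_h^{jh}-\int_\delta^{j\delta}\Big)d(u)\frac{du}{u^3}.
\]
The integrals over $[\delta,j\delta]$ tend to 0 with $\delta$. The others are at most $2\Delta/h^2$ in modulus. \qed

\medskip\noindent{\bf Proof of Lemma \ref{L3}.}
In this proof, constants may depend on $m$ and $\epsilon$. By Lemma \ref{L2}(ii), $B$ and $U$ are bounded uniformly in $Z$. So $G_{\beta,\eta}$ is bounded, and it is a Lipschitz function of $(B,R_\eta)$, uniformly in $(\beta,\eta)$.

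(i) By Lemma \ref{L2}(iv), $|B(Z)-B(Z')|=O(\sqrt\Delta)$. By (\ref{dh}) and Lemma \ref{L2}(i),
\[
v\,\partial_vU=2(\dot T_{m+1}-T_{m+1})/v^2\ge-Cv^{2m}.
\]
Hence $U(v)\le U(\delta)+C\delta^{2m}$ for $0\le v\le\delta\le h$. Restricting the maximum in (\ref{R}) to $v\ge\delta$ therefore lowers it by $O(\delta^{2m-2})=O(\delta^4)$. With Lemma \ref{L2}(iv), this yields
\[
|R_\eta(Z)-R_\eta(Z')|=O\big(\delta^4+\Delta/\delta^2+\sqrt\Delta/\delta\big).
\]
Take $\delta=h(\Delta/2)^{1/6}$, or let $\delta\to0$ if $\Delta=0$.

(ii) Let $k\in\{m,m+1\}$ and $s_i=|w_i|v$. By additivity, scaling and (\ref{dh}),
\begin{equation}\label{sep}
\frac{T_k(v;\w\S)}{v^2}=\sum_iw_i^2\,\frac{T_k(s_i;S_i)}{s_i^2},\qquad
\frac{\partial}{\partial w_i}\Big[w_i^2\,\frac{T_k(s_i;S_i)}{s_i^2}\Big]=2w_i\,\frac{\dot T_k(s_i;S_i)}{s_i^2},
\end{equation}
where the quotients are taken to be 0 at $s_i=0$. By Lemma \ref{L2}(ii), these expressions are jointly continuous in $v\in[0,h]$ and in $\w$ near the sphere. The gradient is bounded independently of $K$ and of the sources.

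So $G_{\beta,\eta}(\w\S)$ is a maximum of functions of $\w$ that are jointly continuous together with their gradients. The index set is compact: it consists of $[0,h]$ and one extra point for the first entry of (\ref{G}). By Danskin's theorem \cite{Dan}, such a maximum is differentiable at any $\w$ where the maximizing index is unique, and its gradient is that of the maximizing function. By compactness, the maximizing indices at points tending to $\w$ converge to this index.

Fix $\w$. The function $\eta\mapsto R_\eta$ is convex, and each maximizer $v$ gives a subgradient $-v^{2m-2}$. Hence $v$ is unique for all but countably many $\eta$. For each $\eta$, the two entries of (\ref{G}) are equal for at most one $\beta$. The maximizing index is thus unique for almost every $(\beta,\eta)$. By dominated convergence, the average $G$ is differentiable at every $\w$, with a continuous and bounded gradient.

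(iii) The functional $T_k$ vanishes on Gaussian variables. By (\ref{sep}), the values of $T_k(v;\cdot)/v^2$ at the two variables therefore differ by $\sum_{i\ne j}w_i^2T_k(s_i;S_i)/s_i^2$. Here $s_i\le h\sqrt t$. By Lemma \ref{L2}(ii), this sum is at most $Ct$ in modulus, and it is $o(t)$ uniformly in $v\le h$. The same bounds follow, up to constants, for $B$, $R_\eta$ and $G$. \qed

\medskip\noindent{\bf Proof of Lemma \ref{L4}.}
Write $T,\dot T,\ddot T$ for the quantities of index $m+1$ at scale $v$. Since $R_\eta>0$, we have $v>0$. The derivative in $v$ of the bracket in (\ref{R}) is nonnegative at the maximizer, including when $v=h$. By (\ref{dh}), this means
\[
\dot T(Z_\tau)-T(Z_\tau)\ge(m-1)\eta v^{2m}\ge2\epsilon^4v^{2m}.
\]
Lemma \ref{L2}(i) then gives
\[
\ddot T(Z_\tau)\ge\epsilon^4v^{2m}-Cv^{2m+2},\qquad\ddot T(V_i)\ge-Cv^{2m+2}t_i^2 .
\]
By (\ref{d2}) and $v^2\le\epsilon^6$, we get $\partial_\tau^2T(Z_\tau)\ge v^{2m}(\epsilon^4-C\epsilon^6)$. This is positive for small $\epsilon$. \qed

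\medskip\noindent{\bf Proof of Lemma \ref{L5}.}
Let $B,\dot B,\ddot B$ denote $T_m,\dot T_m,\ddot T_m$ at scale $h$, divided by $h^{2m}$. Put $b(\tau)=B(Z_\tau)$. We must show that $b''+\lambda b'^2>0$.

By Lemma \ref{L2}(ii) and the additivity of $T_{m+1}$,
\[
M_{m+1}(h;V_1)+M_{m+1}(h;V_2)\le C\,T_{m+1}(h;Z_\tau)+Ch^{2m+2}\le C\epsilon^4h^{2m}.
\]
Lemma \ref{L2}(iii) now gives, for $i=1,2$,
\begin{equation}\label{hom}
|\dot B(V_i)-mB(V_i)|+|\ddot B(V_i)-(m-1)\dot B(V_i)|\le C\epsilon^4 .
\end{equation}
Sum over $i$ and use $B(Z_\tau)\ge\epsilon$ and $m\ge3$. For small $\epsilon$, this gives
\[
\dot B(Z_\tau)\ge2\epsilon,\qquad\ddot B(Z_\tau)\ge3\epsilon .
\]
By Lemma \ref{L2}(i) and $m\ge3$, there is also a constant $C_0$, depending only on $m$, with $\ddot B(V_i)\ge-C_0t_i^3$.

If $\ddot B(V_i)\ge-\epsilon t_i^2$ for both values of $i$, then (\ref{d2}) gives $b''\ge3\epsilon-2\epsilon>0$, and we are done.

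Otherwise, by symmetry, assume that $\ddot B(V_1)<-\epsilon t_1^2$. Comparing with $\ddot B(V_1)\ge-C_0t_1^3$ gives $t_1>\epsilon/C_0$. Hence $\ddot B(V_1)<-\epsilon^3/C_0^2$. For small $\epsilon$, (\ref{hom}) then forces $\dot B(V_1)<0$, and so $\dot B(V_2)>2\epsilon$. By (\ref{d1}), $b'<-2\epsilon$. By the first form of (\ref{d2}), $b''\ge-C_0(t_1+t_2)=-C_0$. Therefore
\[
b''+\lambda b'^2\ge4/\epsilon-C_0>0
\]
for small $\epsilon$. \qed

\medskip\noindent{\bf Proof of Lemma \ref{L6}.}
Let ${\cal M}(z)=\sum_k\E[Z^k]z^k/k!$, viewed as a formal power series. Its coefficients are nonnegative, by symmetry. By the hypothesis,
\[
(\log{\cal M})'=P-D,\qquad P(z)=z+\max(\kappa_4,0)\,z^3/6,
\]
where $D$ has nonnegative coefficients. Thus ${\cal M}'+D{\cal M}=P{\cal M}$.

In particular, ${\cal M}'\le P{\cal M}$ coefficientwise. By induction, the coefficients of $\cal M$ are at most those of $\exp\int_0^zP$. So $\cal M$ is entire and equals $\E e^{zZ}$. Coefficientwise we also have $D\le D{\cal M}\le P{\cal M}$, so $D$ is entire.

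For real $x>0$ we have ${\cal M}'(x)\ge0$, and hence $D(x)\le P(x)$. As its coefficients are nonnegative, $D$ must be a polynomial of degree at most 3. Then $P(x)-D(x)=x+\kappa_4x^3/6$ is nonnegative for all $x>0$, which gives $\kappa_4\ge0$. Finally, ${\cal M}(iu)=\exp(-u^2/2+\kappa_4u^4/24)$ is bounded for real $u$, so $\kappa_4=0$. \qed

\section{Proofs of Theorem \ref{nogo} and Corollary \ref{sample}}

\noindent{\bf Proof of Theorem \ref{nogo}.}
On the span of $H_3,\dots,H_n$, $Q$ is an ordinary polynomial in the Hermite coefficients. Suppose that for every $n$ it depends on at most one coefficient. Then, by density and homogeneity, $Q=c\langle\cdot,H_k\rangle^r$, which is excluded. So there are $3\le j<k$ and a polynomial $g_1\in\cal H$ at which the derivatives $Q_j$ and $Q_k$ of $Q$ in the directions $H_j$ and $H_k$ are both nonzero.

Let $P_ag(x)=\E g(ax+\sqrt{1-a^2}\,\Gamma)$. For $|a|\le1$, this is a contraction of $\cal H$, and $P_aH_l=a^lH_l$. For $\w=(\sqrt{1-\theta^2},\theta)$, put
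\[
q(\theta)=Q(P_{w_1}g_1+P_{w_2}g_2),\qquad
g_2=\frac{\alpha_1\delta^{2-j}}{Q_j}H_j+\frac{\alpha_2\delta^{2-k}}{Q_k}H_k .
\]
For fixed $s$ and $\delta\to0$,
\[
q(\delta s)=Q(g_1)+\delta^2\pi(s)+O(\delta^4),\qquad\pi(s)=\alpha_0s^2+\alpha_1s^j+\alpha_2s^k,
\]
where $\alpha_0$ depends only on $Q$ and $g_1$. The conditions $\pi'(1)=0$ and $\pi''(1)=-1$ form a linear system for $(\alpha_1,\alpha_2)$, with determinant $jk(k-j)\ne0$. Solve it and fix a small $\delta$. We obtain $0<\theta_-<\theta_0<\theta_+<1$ with $q(\theta_0)>q(\theta_\pm)$.

These two strict inequalities persist if $g_1,g_2$ are replaced by close enough elements of $\cal H$. Since $\cal H$ has finite codimension, its smooth compactly supported elements are dense in it. We may therefore assume that $g_1,g_2$ are nonzero, smooth and compactly supported.

Give $S_i$ the density $(1+\epsilon g_i)\varphi$. For small $\epsilon>0$, it is standardized, non-Gaussian and strongly log-concave. The density of $\w\S$ at $x$ is
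\[
\varphi(x)\,\E\big[(1+\epsilon g_1(w_1x-w_2\Gamma))(1+\epsilon g_2(w_2x+w_1\Gamma))\big].
\]
The expectation is continuous in $\theta\in[\theta_-,\theta_+]$, uniformly in $x$. It equals $1+\epsilon(P_{w_1}g_1+P_{w_2}g_2)(x)+O(\epsilon^2)$, also uniformly in $x$. Hence $\Psi(\w\S)$ is continuous in $\theta$ and equals $\Psi(\varphi)+\epsilon^rq(\theta)+o(\epsilon^r)$. For small $\epsilon$, its maximum on $[\theta_-,\theta_+]$ is attained in the interior. This is a mixing local maximum. \qed

\medskip\noindent{\bf Proof of Corollary \ref{sample}.}
Let $\cal K$ be the closure, for convergence in distribution, of the laws of all $\w\S$, over all $K$, all unit $\w$ and all sources with laws in $\cal L$. Each source splits into a bounded centered part and a centered part of small variance, uniformly over $\cal L$. So each $\w\S$ is the sum of a variable with bounded fourth moment and a variable of small variance. The squares of these sums are thus uniformly integrable. Hence $\cal K$ is compact and consists of standardized laws.

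Put $s=\rho^2/2$. Consider the triples $(X,Y,\tau)$ with $X,Y$ independent with laws in $\cal K$, $\tau\in[\rho^2,1-\rho^2]$ and $\Phi(Z_\tau)\ge c/2$. They form a compact set. By (b) and (c), there is $\gamma>0$ such that on this set
\[
\Phi(Z_{\tau+s})+\Phi(Z_{\tau-s})-2\Phi(Z_\tau)\ge\gamma .
\]

Suppose that $\max_iw_i^2\le1-\rho^2$. Then some set $J$ of indices has $\tau=\sum_{i\in J}w_i^2\in[\rho^2,1-\rho^2]$. Indeed, take one index with $w_i^2\ge\rho^2$ if there is one, and otherwise add indices until the sum reaches $\rho^2$. Split $\w\S$ into its parts inside and outside $J$. Replacing $\tau$ by $\tau\pm s$ moves $\w$ by at most $\rho$. So if $F(\w)\ge c/2$, one of these two moves increases $F$ by at least $\gamma/2$.

It remains to compare $\hat F$ with $F$. Let $\zeta$ be the supremum, over the unit ball of $\mathbb R^K$, of the modulus of the difference between the empirical and true characteristic functions of $\S$, before any replacement. Apply the symmetrization and contraction inequalities \cite{BLM} to the 1-Lipschitz functions $\cos-1$ and $\sin$. Each gives a factor 2, so for independent random signs $\varepsilon_l$,
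\[
\E\zeta\le8\,\E\Big\|\frac1N\sum_{l=1}^N\varepsilon_l\S^{(l)}\Big\|\le8\sqrt{K/N}.
\]
Changing one observation changes $\zeta$ by at most $2/N$. By the bounded differences inequality \cite{BLM}, $\zeta\le10\sqrt{K/N}$ with probability at least $1-e^{-K}$. The replacements add at most $2\delta$. On this event, (b) gives
\[
\sup_\w|\hat F(\w)-F(\w)|\le(10\sqrt\delta+2\delta)^{1/3}.
\]
Choose $\delta\le\gamma/6$ so small that the right-hand side is at most $\min(c/2,\gamma/6)$. Then $\hat F(\w)\ge c$ implies $F(\w)\ge c/2$, and the move above increases $\hat F$ by at least $\gamma/6\ge\delta$. \qed

\end{document}
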